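\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}^1}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the $C^1$ unstable entropy formula]
{A short proof of the unstable entropy formula for $C^1$ diffeomorphisms with dominated splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

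\begin{document}

\begin{abstract}
We give a short proof that the metric entropy and the unstable entropy of an ergodic measure of a $C^1$ diffeomorphism agree whenever the bundle of positive exponents dominates the bundle of nonpositive exponents. This was proved by Gan, Tong and Yang for a dominated center of dimension at most one, and by Tong in general. Beyond the unstable manifold theorem and standard ergodic theory, our proof needs one cone estimate, the inner regularity of the measure and the chain rule for entropy. It uses no fake foliations, holonomies or transverse coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Entropy in smooth dynamics is produced by expansion. Ruelle's inequality \cite{Ruelle} bounds it by the sum of the positive Lyapunov exponents, and Pesin \cite{Pesin} showed that the bound is attained by a smooth invariant measure. Ledrappier and Young \cite{LY} identified all the measures of a $C^2$ diffeomorphism that attain it. The heart of their work is the fact that the whole entropy is seen along unstable manifolds, even in the presence of zero exponents. They derived this from the Lipschitz regularity of unstable holonomies inside center-unstable sets, which Brown \cite{Brown} later obtained in class $C^{1+\alpha}$.

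In class $C^1$, Pesin's invariant manifolds need not exist \cite{Pugh}. A dominated splitting restores them \cite{ABC}, but it does not make the holonomies Lipschitz. Gan, Tong and Yang \cite{GTY} nevertheless proved that unstable entropy equals metric entropy if the splitting $E^u\oplus E^c\oplus E^s$ by the sign of the exponents is dominated and $\dim E^c\le1$. They used fake foliations, H\"older holonomies and an uncentered maximal inequality on the line. Tong \cite[Theorem~1.2]{Tong} then showed that domination of $E^u\oplus(E^c\oplus E^s)$ is enough, whatever the dimension of $E^c$. That paper keeps the fake foliations, adapted partitions and transverse coordinates. It replaces the maximal inequality by an almost sure comparison of conditional information on transverse grids, which also gives dimension formulas that we do not treat.

Our purpose is to show that the equality of the two entropies needs none of these constructions. We prove it in Tong's generality.

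\begin{maintheorem}[Theorem~\ref{t.main}]
Let $m$ be an ergodic measure of $f\in\Diff(M)$. If $E^u\oplus(E^c\oplus E^s)$ is dominated on $\supp m$, then $h^u_m(f)=h_m(f)$.
\end{maintheorem}

\smallskip
\noindent\textbf{Strategy of proof:}
To describe an orbit of length $n$, we first give its initial point to within $e^{-\eps n}$, and then give its itinerary through a finite partition. The first step costs about $\eps n\dim M$ in entropy. At a large time $k\le n$, the points compatible with what has been revealed lie in a thin tube around the local unstable manifold. This follows from a cone estimate.

Now let $\xi$ be a partition subordinate to the unstable manifolds. A finite partition that approximates $\xi$ is locally constant on a compact set of large measure, so on most of that set it is determined by a thin tube. Knowing the tube is therefore almost as good as knowing the atom of $\xi$, and the itinerary costs at most $h^u_m(f)$ per step, up to a small error. A tube is only ever compared with one unstable disk. Two different leaves are never compared, and so no holonomy appears.

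Several of these ideas have earlier sources. Paying for an exponentially fine localization at time zero is the scheme of \cite[Section~5]{LY}. Bounding the subsequent information by means of a coarser conditioning is the principle of \cite{Tong}, where it is traced to Tahzibi and Yang \cite{TY}; this is the work closest to Section~\ref{s.proof}. Bowen balls of exponentially small radius and tubes around unstable leaves are studied in \cite{BORH,BO}. Shrinking the elements of a partition to compact sets is a classical device, used for example in \cite{Mis}. Our contribution is to combine Propositions~\ref{p.tube} and~\ref{p.approx}, which lets the whole argument run with finite partitions of $M$ itself.

\smallskip
\noindent\textbf{Organization:}
Section~\ref{s.geom} proves that tubes shrink to unstable disks. Section~\ref{s.part} records two standard entropy inequalities. Section~\ref{s.proof} proves the Main Theorem.

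\subsection{Main results}
Throughout, $M$ is a compact Riemannian manifold without boundary, $d$ is its distance, $f$ is a $C^1$ diffeomorphism of $M$, and $m$ is an ergodic invariant Borel probability. Let $E^u$ and $E^{cs}=E^c\oplus E^s$ be the sums of the Oseledets spaces with positive and with nonpositive exponents.

We say that $E^u\oplus E^{cs}$ is \emph{dominated on $\supp m$} if it extends to a continuous invariant splitting over $\supp m$ and there is $N\ge1$ such that
\begin{equation}\label{e.dom}
\|Df^N|_{E^{cs}(p)}\|\cdot\|Df^{-N}|_{E^u(f^Np)}\|\le\tfrac12
\qquad\text{for all }p\in\supp m .
\end{equation}
Every multiple of $N$ then satisfies \eqref{e.dom} as well. The unstable manifold of $x$ is
\[
W^u(x)=\Big\{y\in M:\ \limsup_{n\to\infty}\tfrac1n\log d(f^{-n}x,f^{-n}y)<0\Big\}.
\]
The one geometric result that we quote is the unstable manifold theorem, which is already needed to define unstable entropy.

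\begin{theorem}[{\cite[Section~8, Proposition~8.9 and its proof]{ABC}, applied to $f^{-1}$}]\label{t.abc}
Suppose that $E^u\ne\{0\}$ and that $E^u\oplus E^{cs}$ is dominated on $\supp m$. There is $\lambda>0$ with the following property. For $m$-a.e.\ $x$, the set $W^u(x)$ is an injectively immersed $C^1$ manifold with $T_xW^u(x)=E^u(x)$, and there are a neighborhood $W^u_{loc}(x)$ of $x$ in $W^u(x)$ and a constant $C(x)$ such that
\begin{equation}\label{e.abc}
d(f^{-n}x,f^{-n}z)\le C(x)e^{-\lambda n}\qquad\text{for all }z\in W^u_{loc}(x),\ n\ge0 .
\end{equation}
\end{theorem}

We write $\alpha\prec\beta$ if the partition $\beta$ refines $\alpha$, and $\alpha(x)$ for the atom of $\alpha$ containing $x$. Conditional entropy $H(\cdot\,|\,\cdot)$ is taken with respect to $m$; see \cite{Rokhlin} for its basic properties.

\begin{definition}[Subordinate partition, as in \cite{GTY}]\label{d.sub}
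A measurable partition $\xi$ is \emph{subordinate to $W^u$} if:
\begin{enumerate}
\item[a)] for $m$-a.e.\ $x$, the atom $\xi(x)$ is a neighborhood of $x$ in $W^u(x)$;
\item[b)] $f\xi\prec\xi$;
\item[c)] $\bigvee_{n\ge0}f^{-n}\xi$ is the partition into points.
\end{enumerate}
The \emph{unstable entropy} is $h^u_m(f)=H(\xi|f\xi)$ for such a $\xi$.
\end{definition}

Such partitions are constructed in \cite{LS}, and in \cite{WWZ} for the $C^1$ setting. We use nothing about $\xi$ except its definition. In particular, the following theorem shows again that $h^u_m(f)$ does not depend on $\xi$.

\begin{theorem}[Main Theorem]\label{t.main}
Let $m$ be an ergodic measure of $f\in\Diff(M)$, and suppose that $E^u\oplus E^{cs}$ is dominated on $\supp m$. Then $H(\xi|f\xi)=h_m(f)$ for every partition $\xi$ subordinate to $W^u$. That is, $h^u_m(f)=h_m(f)$.
\end{theorem}

\begin{remark}
Domination of $E^u\oplus E^c\oplus E^s$ includes, by definition, domination of $E^u\oplus E^{cs}$. Hence Theorem~\ref{t.main} contains the Main Theorem of \cite{GTY}, both for $\dim E^c=0$ and for $\dim E^c=1$.
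\end{remark}

\begin{remark}
If $E^u$ or $E^{cs}$ is trivial, then $h_m(f)=0$ by Ruelle's inequality for $f$ or for $f^{-1}$, and the theorem follows from Lemma~\ref{l.xi}\,a). So we assume from now on that both bundles are nontrivial.
\end{remark}

\subsection{The non-ergodic case}
For a non-ergodic measure, \cite{GTY} defines $h^u_m(f)$ by integrating over the ergodic components. Metric entropy is given by the same integral. Thus $h^u_m(f)=h_m(f)$ as soon as almost every component satisfies the hypothesis of Theorem~\ref{t.main}.

\section{The geometric structure}\label{s.geom}

In Section~\ref{s.cone} we bound how fast two nearby orbits can approach each other in the past when they differ in a center-stable direction. In Section~\ref{s.tubes} we deduce that tubes shrink to unstable disks. We fix $0<\eps<\lambda$, where $\lambda$ is given by Theorem~\ref{t.abc}.

\subsection{Center-stable cones}\label{s.cone}
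We write $v=v^u+v^{cs}$ for the components of a vector based on $\supp m$. The two projections have uniformly bounded norms. The first lemma is a standard consequence of subadditivity; compare \cite[Section~8.1]{ABC}.

\begin{lemma}\label{l.N}
There is $N$ satisfying \eqref{e.dom} such that, with $g=f^N$ and $a(p)=\|Dg|_{E^{cs}(p)}\|$, for $m$-a.e.\ $x$ and all large $k$,
\begin{equation}\label{e.prod}
\prod_{j=1}^{k}2a(g^{-j}x)\le e^{\eps kN/2}.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $\varphi_n=\log\|Df^n|_{E^{cs}}\|$ is subadditive, and $\frac1n\int\varphi_n\,dm$ tends to the largest exponent in $E^{cs}$, which is nonpositive. Fix $q$ with $\frac1q\int\varphi_q\,dm<\eps/4$. For $N\ge q$, cut $[0,N)$ into blocks of length $q$ and two shorter end pieces. Averaging over the $q$ ways of doing so gives
\[
\varphi_N\le\frac1q\sum_{i=0}^{N-1}\varphi_q\circ f^i+c,
\]
with $c$ independent of $N$. Choose $N\ge q$ satisfying \eqref{e.dom} and $c+\log2<\eps N/4$. The logarithm of the product in \eqref{e.prod} is then at most $\frac1q\sum_{i=1}^{kN}\varphi_q(f^{-i}x)+\eps kN/4$. Now apply Birkhoff's theorem to $f^{-1}$.
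\end{proof}

For $p\in\supp m$, let $G_p=\exp_{g^{-1}p}^{-1}\circ\, g^{-1}\circ\exp_p$. This map is defined on a ball of uniform radius in $T_pM$.

\begin{lemma}[Cone estimate]\label{l.cone}
There is $r>0$, smaller than the injectivity radius, with the following property. Let $p\in\supp m$, let $w_1,w_2\in T_pM$ have norm at most $r$, and put $v=w_1-w_2$ and $\hat v=G_p(w_1)-G_p(w_2)$. If $|v^u|\le|v^{cs}|$, then
\[
|\hat v^u|\le|\hat v^{cs}|\qquad\text{and}\qquad|v^{cs}|\le2a(g^{-1}p)\,|\hat v^{cs}| .
\]
\end{lemma}

\begin{proof}
Write $a=a(g^{-1}p)$. By the definition of $a$ and by \eqref{e.dom},
\[
|Dg^{-1}v^{cs}|\ge\frac{|v^{cs}|}{a},\qquad
|Dg^{-1}v^u|\le\frac{|v^u|}{2a}\le\frac{|v^{cs}|}{2a}.
\]
As $w\to0$, the derivative $DG_p(w)$ tends to $Dg^{-1}_p$ uniformly in $p$, and $a$ is uniformly bounded. So if $r$ is small, the mean value inequality shows that both components of $\hat v-Dg^{-1}v$ have norm at most $|v|/(8a)\le|v^{cs}|/(4a)$. Therefore $|\hat v^u|\le\frac3{4a}|v^{cs}|\le|\hat v^{cs}|$.
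\end{proof}

\subsection{Unstable manifolds and tubes}\label{s.tubes}
With $r$ as in Lemma~\ref{l.cone}, we define the \emph{tube} of order $n$ at $x\in M$ by
\[
T_n(x)=\Big\{y\in M:\ \max_{0\le j\le n}d(f^{-j}x,f^{-j}y)\le r,\ \ d(f^{-n}x,f^{-n}y)\le e^{-\eps n}\Big\}.
\]
Below, $B(x,\rho)$ denotes a closed ball of $M$.

\begin{proposition}[Tubes shrink to unstable disks]\label{p.tube}
For $m$-a.e.\ $x$ and every neighborhood $U$ of $x$ in $W^u(x)$, there are a compact set $D\subset U$ and $\rho>0$ such that
\begin{equation}\label{e.tube}
\sup\big\{d(y,D):\ y\in T_n(x)\cap B(x,\rho)\big\}\longrightarrow0\qquad\text{as }n\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in\supp m$ satisfy Theorem~\ref{t.abc} and Lemma~\ref{l.N}. Take a compact disk $D\subset U\cap W^u_{loc}(x)$ around $x$, so small that $d(f^{-j}x,f^{-j}z)\le r$ for all $z\in D$ and $j\ge0$. This is possible by \eqref{e.abc} for large $j$, and by continuity for the finitely many others. Since $T_xD=E^u(x)$, the map $z\mapsto(\exp_x^{-1}z)^u$ sends $D$ onto a neighborhood of $0$ in $E^u(x)$. Hence there is $\rho\in(0,r]$ such that every $y\in B(x,\rho)$ admits $z\in D$ with
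\[
\exp_x^{-1}y-\exp_x^{-1}z\in E^{cs}(x).
\]

Suppose that $y$ also lies in $T_n(x)$. Put $k=\lfloor n/N\rfloor$, $x_j=g^{-j}x$ and
\[
v_j=\exp_{x_j}^{-1}(g^{-j}y)-\exp_{x_j}^{-1}(g^{-j}z),\qquad0\le j\le k .
\]
Both terms of each $v_j$ have norm at most $r$, and $v_0^u=0$. So Lemma~\ref{l.cone} applies $k$ times in succession. With \eqref{e.prod}, it gives $|v_0|\le e^{\eps kN/2}|v_k^{cs}|$ for all $k$ larger than a number depending only on $x$.

On the other hand, $0\le n-kN<N$ and $\eps<\lambda$. The definition of $T_n(x)$ and \eqref{e.abc} thus give
\[
|v_k|\le d(x_k,g^{-k}y)+d(x_k,g^{-k}z)\le C'e^{-\eps kN},
\]
with $C'$ independent of $n$ and $y$. Hence $d(y,z)=O(|v_0|)=O(e^{-\eps kN/2})$, uniformly in $y$.
\end{proof}

\section{Subordinate partitions and unstable entropy}\label{s.part}

From now on $\xi$ is a partition subordinate to $W^u$. For a finite partition $\cP$, let $\cP_i^j=\bigvee_{l=i}^jf^{-l}\cP$. The two inequalities below are standard (compare \cite{Rokhlin} and \cite[Section~3]{LY}), and involve only properties b) and c) of Definition~\ref{d.sub}.

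\begin{lemma}\label{l.xi}
The following inequalities hold:
\begin{enumerate}
\item[a)] $H(\xi|f\xi)\le h_m(f)$;
\item[b)] $\limsup_{L\to\infty}\frac1LH(\cP_1^L|\xi)\le H(\xi|f\xi)$ for every finite partition $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $\xi$ is measurable, there are finite partitions $\cA_n$ increasing to $\xi$. We have $f^j\cA_n\prec f\xi$ for all $j\ge1$, so
\[
H(\cA_n|f\xi)\le H\Big(\cA_n\,\Big|\bigvee_{j\ge1}f^j\cA_n\Big)=h_m(f,\cA_n)\le h_m(f).
\]
The left side increases to $H(\xi|f\xi)$.

b) By the chain rule and the invariance of $m$,
\[
H(\cP_1^L|\xi)\le H(f^{-L}\xi|\xi)+\sum_{l=1}^LH(f^{-l}\cP|f^{-L}\xi)
=L\,H(\xi|f\xi)+\sum_{i=0}^{L-1}H(\cP|f^{-i}\xi).
\]
The partitions $f^{-i}\xi$ increase to the partition into points, so $H(\cP|f^{-i}\xi)\to0$.
\end{proof}

\section{Proof of Main Theorem}\label{s.proof}

It remains to prove that $h_m(f)\le H(\xi|f\xi)$. Section~\ref{s.approx} compares conditioning on tubes with conditioning on $\xi$; this takes the place of the maximal inequalities of \cite{LY,GTY}. Section~\ref{s.chain} sums the comparison along an orbit. We keep $\eps$, $r$ and $T_n(x)$ from Section~\ref{s.geom}.

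\subsection{The approximation argument}\label{s.approx}
It matters in the next statement that $C_\eta$ does not depend on $\cQ$, and that $n_0$ does not depend on $\cT$.

\begin{proposition}\label{p.approx}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. For every finite partition $\cQ$ there is $n_0$ such that, if $n\ge n_0$ and $\cT$ is a finite Borel partition with $\cT(x)\subset T_n(x)$ for all $x$, then
\[
H(\cQ|\cT)\le H(\cQ|\xi)+\eta\log\#\cQ+C_\eta .
\]
\end{proposition}

\begin{proof}
Let $X_\rho$ be the set of points $x$ for which \eqref{e.tube} holds with this value of $\rho$ and some compact $D\subset\xi(x)$. By Proposition~\ref{p.tube} and Definition~\ref{d.sub}\,a), these sets increase to a set of full measure as $\rho\downarrow0$. Fix $\rho$ such that $X_\rho$ has outer measure greater than $1-\eta/2$. (Using outer measure spares us from checking that $X_\rho$ is measurable.) Fix a finite Borel partition $\cB$ into sets of diameter at most $\rho$, and put $C_\eta=\log\#\cB+2$.

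Now let $\cQ$ be given. By the martingale convergence theorem, there is a finite partition $\cA\prec\xi$ with
\begin{equation}\label{e.A}
H(\cQ|\cA)\le H(\cQ|\xi)+1 .
\end{equation}
By inner regularity, there is a compact set $K$ with $m(K)>1-\eta/2$ that meets each element of $\cA$ in a compact set. We take $K$ inside a set of full measure on which the relation $\cA\prec\xi$ holds exactly, so that $\xi(x)\cap K\subset\cA(x)$ for all $x\in K$. Define
\[
Y_n=\big\{x\in K:\ T_n(x)\cap B(x,\rho)\cap K\subset\cA(x)\big\}.
\]
This set is Borel, because $K\setminus Y_n$ is the projection of a compact subset of $K\times K$.

Let $x\in X_\rho\cap K$, and let $D\subset\xi(x)$ be as in the definition of $X_\rho$. The compact sets $D$ and $K\setminus\cA(x)$ are disjoint, so they are at positive distance. By \eqref{e.tube}, $x\in Y_n$ for all large $n$. Thus $\liminf_nY_n$ contains $X_\rho\cap K$, and has measure greater than $1-\eta$. By Fatou's lemma there is $n_0$ such that $m(Y_n)>1-\eta$ for all $n\ge n_0$.

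Take $n\ge n_0$ and $\cT$ as in the statement, and let $\cC=\cT\vee\cB\vee\{Y_n,M\setminus Y_n\}$. For $x\in Y_n$ we have
\[
\cC(x)\subset T_n(x)\cap B(x,\rho)\cap K\subset\cA(x).
\]
So the atoms of $\cC$ inside $Y_n$ are also atoms of $\cC\vee\cA$. The other atoms have total measure less than $\eta$, and on each of them the entropy of $\cQ$ is at most $\log\#\cQ$. Hence
\[
H(\cQ|\cC)\le H(\cQ|\cC\vee\cA)+\eta\log\#\cQ\le H(\cQ|\cA)+\eta\log\#\cQ .
\]
Finally, $H(\cQ|\cT)\le H(\cQ|\cC)+\log\#\cB+\log2$, and \eqref{e.A} gives the result.
\end{proof}

\subsection{The chain rule argument}\label{s.chain}
Let $\cP$ be a finite Borel partition into sets of diameter at most $r$. Fix $\eta>0$ and $L\ge1$, and let $n_0$ be given by Proposition~\ref{p.approx} for $\cQ=\cP_1^L$.

For $k\ge1$, choose a Borel partition $\cR$ of $M$ into at most $C_Me^{\eps kL\dim M}$ sets of diameter at most $e^{-\eps kL}$, where $C_M$ depends only on $M$. By the chain rule and the invariance of $m$,
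\begin{equation}\label{e.chain}
\begin{aligned}
H(\cP_0^{kL})\le H(\cR\vee\cP_0^{kL})
&=H(\cR\vee\cP)+\sum_{i=0}^{k-1}H\big(f^{-iL}\cQ\,\big|\,\cR\vee\cP_0^{iL}\big)\\
&=H(\cR\vee\cP)+\sum_{i=0}^{k-1}H(\cQ|\cT_i),
\end{aligned}
\end{equation}
where $\cT_i=f^{iL}\cR\vee\bigvee_{j=0}^{iL}f^j\cP$.

If $y\in\cT_i(x)$, then $f^{-j}x$ and $f^{-j}y$ lie in the same element of $\cP$ for $0\le j\le iL$, and $f^{-iL}x$ and $f^{-iL}y$ lie in the same element of $\cR$. As $i\le k$, this shows that $\cT_i(x)\subset T_{iL}(x)$. So Proposition~\ref{p.approx} applies to every term of the last sum with $iL\ge n_0$. There are at most $n_0$ other terms, and each is at most $\log\#\cQ$.

Divide \eqref{e.chain} by $kL$ and let $k\to\infty$. Since $\log\#\cQ\le L\log\#\cP$, we obtain
\[
h_m(f,\cP)\le\eps\dim M+\frac1LH(\cP_1^L|\xi)+\eta\log\#\cP+\frac{C_\eta}L .
\]
Let $L\to\infty$, using Lemma~\ref{l.xi}\,b), and then let $\eta\to0$. This gives
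\[
h_m(f,\cP)\le H(\xi|f\xi)+\eps\dim M .
\]
Every finite Borel partition has a finite refinement into sets of diameter at most $r$, so the same bound holds for $h_m(f)$. Since $\eps\in(0,\lambda)$ was arbitrary, $h_m(f)\le H(\xi|f\xi)$. Lemma~\ref{l.xi}\,a) is the opposite inequality, and Theorem~\ref{t.main} is proved. \qed

\end{document}
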